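\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{An exact semi-degree condition for cycle-factors in oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that there is a constant $\beta>0$ such that every sufficiently large oriented graph on $n$ vertices with minimum semi-degree at least $(3n-4)/8$ contains disjoint cycles of any prescribed lengths $n_1,\ldots,n_t\geq3$ with $\sum n_i=n$ and $t\leq\beta n$. The degree bound is best possible. This determines the exact threshold for a $k$-cycle-factor for all but finitely many $k$, and answers a question of Lo for directed cycles. The same bound fails for $k=4$ and $k=5$, where semi-degree $2n/5-O(1)$ is necessary. We also show that semi-degree $(15/32+o(1))n$ forces every cycle-factor without triangles. These results improve a theorem of Wang, Yan and Zhang for every $k\geq4$.
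\end{abstract}

\section{Introduction}
Two classical theorems describe when a large minimum degree forces a spanning structure in a graph on $n$ vertices. Dirac \cite{Dirac} showed that degree $n/2$ gives a Hamiltonian cycle. Hajnal and Szemer\'edi \cite{HS} showed that degree $(1-1/r)n$ gives a $K_r$-factor when $r$ divides $n$.

An \emph{oriented graph} is a digraph without loops or $2$-cycles. Its \emph{minimum semi-degree} $\delta^0(D)$ is the smallest of all its in-degrees and out-degrees. All paths, walks and cycles in this paper are directed. Thomassen asked for the oriented counterpart of Dirac's theorem. After H\"aggkvist \cite{Hag} found the extremal construction and Kelly, K\"uhn and Osthus \cite{KKO1} gave an asymptotic solution, the question was settled for large $n$.

\begin{theorem}[Keevash, K\"uhn and Osthus \cite{KKO}]\label{t:ham}
Every sufficiently large oriented graph $D$ on $n$ vertices with $\delta^0(D)\geq(3n-4)/8$ is Hamiltonian.
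\end{theorem}

A \emph{cycle-factor} is a spanning collection of vertex-disjoint cycles. It is a \emph{$k$-cycle-factor} if all its cycles have length $k$. For each $n\geq3$ there is an oriented graph with $\delta^0=\lceil(3n-4)/8\rceil-1$ and no cycle-factor at all \cite[Proposition 2]{KKO}. Triangles behave exceptionally: divisibility obstructions to a $3$-cycle-factor persist at semi-degree $n/2-O(1)$ \cite{KS,LM}. For the other lengths, the following is known.

\begin{theorem}[Wang, Yan and Zhang \cite{WYZ}]\label{t:wyz}
For each $k\geq4$ there is $c>0$ such that every sufficiently large oriented graph $D$ on $n$ vertices with $k\mid n$ and $\delta^0(D)\geq(1/2-c)n$ has a $k$-cycle-factor.
\end{theorem}

The constant $c$ is not specified in \cite{WYZ}. Keevash and Sudakov \cite{KS} proved that $\delta^0(D)\geq(3/8+\varepsilon)n$ forces every cycle-factor whose lengths are all at least some $k_0(\varepsilon)$. Lo \cite{Lo} obtained such a result for factors of an arbitrarily oriented cycle, and asked whether $k_0$ can be chosen independently of $\varepsilon$. At the exact bound $(3n-4)/8$, Zhou, Wang and Yan \cite{ZWY} found every cycle-factor with a bounded number of cycles. Our main theorem allows linearly many cycles at the exact bound.

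\begin{theorem}\label{t:main}
There exist $\beta>0$ and $n_0$ with the following property. Let $D$ be an oriented graph on $n\geq n_0$ vertices with $\delta^0(D)\geq(3n-4)/8$, and let $n=n_1+\cdots+n_t$, where every $n_i\geq3$ and $t\leq\beta n$. Then $D$ has a cycle-factor with lengths $n_1,\ldots,n_t$.
\end{theorem}

Taking $k_0=\lceil1/\beta\rceil$, we obtain the optimal form of Theorem \ref{t:wyz} for all $k\geq k_0$. This answers Lo's question for directed cycles, without any error term.

\begin{corollary}\label{c:main}
There exist $k_0$ and $n_0$ such that, whenever $k\geq k_0$, $n\geq n_0$ and $k\mid n$, the least minimum semi-degree forcing a $k$-cycle-factor in an oriented graph on $n$ vertices is exactly $\lceil(3n-4)/8\rceil$.
\end{corollary}

One might expect this to hold for every $k\geq4$. That is false, even asymptotically.

\begin{proposition}\label{p:lower}
For $k\in\{4,5\}$ and every large $n$ divisible by $k$, there is an oriented graph $D$ on $n$ vertices with $\delta^0(D)\geq2n/5-O(1)$ and no $k$-cycle-factor.
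\end{proposition}

For the lengths not covered by Corollary \ref{c:main}, we show that any $c<1/32$ works in Theorem \ref{t:wyz}. Different lengths may also be mixed.

\begin{theorem}\label{t:all}
Let $k\geq4$ and $\gamma>0$. Every sufficiently large oriented graph $D$ on $n$ vertices with $k\mid n$ and $\delta^0(D)\geq(15/32+\gamma)n$ has a $k$-cycle-factor.
\end{theorem}

\begin{theorem}\label{t:mixed}
Let $\gamma>0$. Every sufficiently large oriented graph $D$ on $n$ vertices with $\delta^0(D)\geq(15/32+\gamma)n$ has a cycle-factor with lengths $n_1,\ldots,n_t$ whenever $\sum n_i=n$ and every $n_i\geq4$.
\end{theorem}

Thus the supremum of the constants $c$ that work for all $k\geq4$ lies between $1/32$ and $1/10$. We do not determine the threshold for $4\leq k<k_0$, and we do not compute $k_0$. Proposition \ref{p:lower} gives $k_0\geq6$, and we know of no obstruction to $k_0=6$.

Section 2 derives Theorem \ref{t:mixed} from Theorems \ref{t:main} and \ref{t:all}, and proves Proposition \ref{p:lower}. Section 3 contains the notation, an outline and the tools for Theorem \ref{t:main}, which is proved in Section 4. Theorem \ref{t:all} is proved in Section 5.

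\section{Proofs of Theorem \ref{t:mixed} and Proposition \ref{p:lower}}
We use the following form of the Azuma--Hoeffding inequality. Let $U$ be a uniformly random $m$-subset of a finite set. If $f(U)$ changes by at most $b$ when one element of $U$ is replaced, then
\begin{equation}\label{e:az}
\mathbb P(|f(U)-\mathbb Ef(U)|\geq s)\leq2\exp\left(-s^2/(2mb^2)\right).
\end{equation}

\begin{lemma}\label{l:deg}
Let $m$ be sufficiently large, let $D$ be an oriented graph on $n\geq m$ vertices, and let $U$ be a uniformly random $m$-subset of $V(D)$. With probability at least $1-1/m$ we have $\delta^0(D[U])/m\geq\delta^0(D)/n-m^{-1/6}$.
\end{lemma}
\begin{proof}
List $U$ in random order. Conditional on the $i$th vertex, its expected in-degree and out-degree in $U$ are at least $m\delta^0(D)/n-1$. Apply (\ref{e:az}) and take a union bound over $i$.
\end{proof}

\begin{theorem}[Shen \cite{Shen} for $\ell=3$; Kelly, K\"uhn and Osthus \cite{KKO2} for $\ell\geq4$]\label{t:short}
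For each $\ell\geq3$, every sufficiently large oriented graph $D$ on $n$ vertices with $\delta^0(D)\geq0.36n$ contains an $\ell$-cycle.
\end{theorem}

\noindent\textbf{Proof of Theorem \ref{t:mixed}.}
We sort the cycles by length, as in \cite{KS,WYZ}. Let $k_0=\lceil1/\beta\rceil$. Form one group of lengths for each $k$ with $4\leq k<k_0$, and one group for all lengths at least $k_0$. Let $m_1$ be large in terms of $\gamma$ and $k_0$.

The groups with sum less than $m_1$ require fewer than $k_0m_1$ vertices in total. We find their cycles one at a time by Theorem \ref{t:short}. Partition the other vertices uniformly at random into sets whose sizes are the sums of the remaining groups. By Lemma \ref{l:deg}, with positive probability every part $U$ satisfies $\delta^0(D[U])\geq(15/32+\gamma/2)|U|$. Now apply Theorem \ref{t:main} to the part for the long cycles, and Theorem \ref{t:all} to each other part. \hfill$\Box$

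\medskip
Below, $A\to B$ means that all arcs from $A$ to $B$ are present. A tournament is \emph{near-regular} if the in-degree and out-degree of each vertex differ by at most one.

\medskip
\noindent\textbf{Proof of Proposition \ref{p:lower}.}
Let $k=5$ and $n=5m$. Take an independent set $A$ of size $m+1$ and near-regular tournaments $B,C$ of orders $2m$ and $2m-1$, with $A\to B\to C\to A$. The minimum semi-degree is $2m-1$. A cycle needs at least three arcs between consecutive visits to $A$, so a $5$-cycle contains at most one vertex of $A$. Hence $m$ such cycles cannot cover $A$.

Let $k=4$. Take independent sets $S_1,S_2,S_3,R$ and near-regular tournaments $T_1,T_2$, and put $S=S_1\cup S_2\cup S_3$. Choose $|S_3|,|R|=n/10+O(1)$ and the other four sizes equal to $n/5+O(1)$, in such a way that $|S|>n/2$. Add the arcs
\[
S_1\to S_2\to S_3\cup R\to S_1,\qquad S\to T_1\to T_2\to S,\qquad T_1\to R\to T_2.
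\]
In-degrees in $T_1$ and out-degrees in $T_2$ are $3n/5+O(1)$. All other in-degrees and out-degrees are $2n/5+O(1)$.

Suppose a $4$-cycle has three vertices in $S$. Its fourth vertex has both an in-neighbour and an out-neighbour in $S$, so it lies in $S\cup R$. But $S\cup R$ induces a blow-up of a cyclic triangle, which has no $4$-cycle. So every $4$-cycle has at most two vertices in $S$, and $n/4$ of them cannot cover $S$. \hfill$\Box$

\section{Preparation for Theorem \ref{t:main}}
\subsection{Terminology and notation}
Let $D$ be an oriented graph on a set $V$ of $n$ vertices. For $X,Z\subseteq V$, not necessarily disjoint, $e(X,Z)$ is the number of arcs with tail in $X$ and head in $Z$. We write $e(X)=e(X,X)$ and $\overline X=V\setminus X$. The set of all out-neighbours of vertices of $X$ is $N^+(X)$, and $d^+(v,X)=|N^+(v)\cap X|$. We define $N^-(X)$ and $d^-(v,X)$ in the same way. The notation $a\ll b$ means that $a$ is positive and sufficiently small in terms of $b$.

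The \emph{classes} of a pair $(X,Z)$ are
\[
V_1=X\cap Z,\qquad V_2=X\setminus Z,\qquad V_3=\overline{X\cup Z},\qquad V_4=Z\setminus X,
\]
with indices taken modulo $4$. The \emph{excess} of the pair is
\[
d=|X|+|Z|-n=|V_1|-|V_3|.
\]
For $0<\nu<1$, put
\[
\Phi_\nu(D)=\frac1{n^2}\max_{X,Z\subseteq V}\bigl(\nu|X||Z|-e(X,Z)\bigr)\geq0.
\]
Finally, $D$ is a \emph{robust $(\eta,\tau)$-outexpander} if, for every $X$ with $\tau n<|X|<(1-\tau)n$, at least $|X|+\eta n$ vertices have at least $\eta n$ in-neighbours in $X$.

\subsection{Proof overview of Theorem \ref{t:main}}
The parameter $\Phi_\nu$ detects two sets of size about $n/2$ with few arcs from the first to the second. Suppose there are no such sets. We split $D$ repeatedly at random until each part has the size of one cycle, following Keevash and Sudakov \cite{KS} and Lo \cite{Lo}. The degree of a part may fall below the bound of Theorem \ref{t:ham}. However, we control $\Phi_\nu$ as well as the degree, and this makes every part a robust outexpander and hence Hamiltonian. (See DeBiasio \cite{DeB} for a general result on the inheritance of robust expansion by random subsets.)

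Otherwise $D$ has the four-part structure of H\"aggkvist's example, as in \cite{KKO,ZWY}. We adjust the pair $(X,Z)$ until its excess can be cancelled by a matching. This is the only step that uses the exact degree bound. We then label the vertices of the required cycle-factor by the four classes, and embed it all at once by an exchange argument in the style of Sauer and Spencer \cite{SS}.

\subsection{Tools}
\begin{theorem}[K\"uhn, Osthus and Treglown \cite{KOT}]\label{t:kot}
Let $1/n\ll\eta\leq\tau\ll1$. Every robust $(\eta,\tau)$-outexpander $D$ on $n$ vertices with $\delta^0(D)\geq n/3$ is Hamiltonian.
\end{theorem}

The next two lemmas use the degree count behind the constant $3/8$ in \cite{KKO1,KKO}. Fix $(X,Z)$ and write $s_i=|V_i|$, $\delta=\delta^0(D)$ and $b=e(X,Z)$. Summing out-degrees over $V_2$, in-degrees over $V_4$ and total degrees over $V_1$ gives
\begin{equation}\label{e:count}
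\begin{gathered}
\delta s_2\leq b+e(V_2)+e(V_2,V_3),\qquad \delta s_4\leq b+e(V_4)+e(V_3,V_4),\\
2\delta s_1\leq2b+e(V_1,\overline{V_1})+e(\overline{V_1},V_1).
\end{gathered}
\end{equation}
Since $D$ is oriented, it follows that, whenever the denominator is nonzero,
\begin{equation}\label{e:three}
2\delta\leq s_2-1+2s_3+\frac{2b}{s_2},\quad
2\delta\leq s_4-1+2s_3+\frac{2b}{s_4},\quad
2\delta\leq n-s_1+\frac{2b}{s_1}.
\end{equation}

\begin{lemma}\label{l:exact}
Suppose that $\delta^0(D)\geq(3n-4)/8$, that all classes of $(X,Z)$ have size at least $n/5$, and that the excess $d$ is positive. Then $e(X,Z)\geq dn/40$.
\end{lemma}
\begin{proof}
Add the first two inequalities of (\ref{e:three}) to twice the third, and use $s_2+s_4=n-s_1-s_3$. This gives $3n-4\leq8\delta\leq3n-2-3d+40b/n$. Hence $40b/n\geq3d-2\geq d$.
\end{proof}

\begin{lemma}\label{l:struct}
Let $1/n\ll\eta\ll\xi,\tau$ and $\delta^0(D)\geq(3/8-\eta)n$. Suppose that $|X|,|Z|\geq\tau n$, $|X|+|Z|\geq(1-\eta)n$ and $e(X,Z)\leq\eta n^2$. Then:

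\noindent$(i)$ $\bigl||V_i|-n/4\bigr|\leq\xi n$ and $e(V_i,V_{i+1})\geq|V_i||V_{i+1}|-\xi n^2$ for every $i$;

\noindent$(ii)$ each of $e(V_1,V_3)$, $e(V_3,V_1)$, $e(V_2)$ and $e(V_4)$ is at least $n^2/40$.
\end{lemma}
\begin{proof}
Here $o(1)$ denotes a quantity tending to zero with $\eta$, for fixed $\tau$. From $\delta|X|\leq b+|X|(n-|Z|)$ we get $|Z|\leq(5/8+o(1))n$, and the same bound holds for $|X|$. Hence $|X|,|Z|\geq(3/8-o(1))n$. The last inequality of (\ref{e:three}) gives $s_1\leq(1/4+o(1))n$, so $s_2,s_4\geq(1/8-o(1))n$.

Adding the first two inequalities of (\ref{e:three}) now yields $3s_3-s_1\geq(1/2-o(1))n$. As $s_3\leq s_1+\eta n$, both $s_1$ and $s_3$ equal $(1/4+o(1))n$. The same two inequalities then give $s_2,s_4\geq(1/4-o(1))n$, so all four classes have size $(1/4+o(1))n$.

Consequently the trivial upper bounds on the right-hand sides of (\ref{e:count}) are attained up to $o(1)n^2$. Thus $e(V_2)$ and $e(V_4)$ equal $(1/32+o(1))n^2$, and almost all arcs from $V_2$ to $V_3$ and from $V_3$ to $V_4$ are present. Also, almost all pairs between $V_1$ and $\overline{V_1}$ are adjacent. Since $e(V_2,V_1),e(V_1,V_4)\leq b$, this proves (i). Finally,
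\[
e(V_1,V_3)\geq\delta s_1-b-s_1s_2\geq(1/32-o(1))n^2,
\]
and counting in-degrees in $V_1$ gives the same bound for $e(V_3,V_1)$.
\end{proof}

\begin{lemma}\label{l:leaf}
Let $1/n\ll\eta\ll\nu\ll1$. If $\delta^0(D)\geq(3/8-\eta)n$ and $\Phi_\nu(D)\leq\nu/4-\nu^2/2$, then $D$ is Hamiltonian.
\end{lemma}
\begin{proof}
Fix $\tau$ as in Theorem \ref{t:kot}; we may assume $\eta\ll\tau$. Suppose that a set $X$ violates robust $(\eta,\tau)$-outexpansion. Let $Z$ be the set of vertices with fewer than $\eta n$ in-neighbours in $X$. Then $|X|+|Z|\geq(1-\eta)n$, $|X|,|Z|\geq\tau n/2$ and $e(X,Z)\leq\eta n^2$. Lemma \ref{l:struct} with $\xi=\nu/20$ gives $|X|,|Z|\geq(1/2-\nu/10)n$. Hence $\Phi_\nu(D)\geq\nu(1/4-\nu/10)-\eta$, a contradiction. So Theorem \ref{t:kot} applies.
\end{proof}

The last tool is a version of the sampling theorem for the cut norm of Alon, Fernandez de la Vega, Kannan and Karpinski \cite{AVKK}. We include a proof along the usual lines.

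\begin{lemma}\label{l:sample}
Let $m$ be sufficiently large, let $m\leq n$, and let $U$ be a uniformly random $m$-subset of $V$. With probability at least $1-1/m$ we have $\Phi_\nu(D[U])\leq\Phi_\nu(D)+m^{-1/6}$.
\end{lemma}
\begin{proof}
Put $M(x,z)=\nu-1$ if $xz$ is an arc, and $M(x,z)=\nu$ otherwise. Extend $M$ to sets and sequences by summation, so that $M(X,Z)=\nu|X||Z|-e(X,Z)$. Let $q=\lceil\sqrt m\rceil$. For sequences $P,Q$ of $q$ vertices, define
\[
Z_P=\{z\in V:M(P,z)>0\},\qquad X_Q=\{x\in V:M(x,Q)>0\}.
\]
We first show that for every $m$-set $U$ there are sequences $P,Q$ in $U$ with
\begin{equation}\label{e:finger}
M(X_Q\cap U,Z_P\cap U)\geq m^2\Phi_\nu(D[U])-2m^2/\sqrt q.
\end{equation}
Let nonempty $X,Z\subseteq U$ attain the maximum defining $\Phi_\nu(D[U])$. Choose the entries of $P$ independently and uniformly from $X$. For each $z$, the estimate $|X|M(P,z)/q$ of $M(X,z)$ has expected absolute error at most $m/\sqrt q$. Selecting $z$ according to the sign of this estimate, rather than the sign of $M(X,z)$, loses at most that error. Thus some $P$ satisfies $M(X,Z_P\cap U)\geq M(X,Z)-m^2/\sqrt q$. Repeating the argument with $Q$ sampled from $Z_P\cap U$ gives (\ref{e:finger}). (If that set is empty, any $Q$ will do.)

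Now list the random set $U$ in random order. Fix the positions of the entries of $P$ and $Q$, which can be done in $m^{2q}$ ways, and condition on the set $R$ of at most $2q$ vertices in these positions, together with their order. Then $X_Q$ and $Z_P$ are fixed, and $U\setminus R$ is a uniformly random subset of $V\setminus R$ of the appropriate size.

Let $f=M(X_Q\cap U,Z_P\cap U)$. All pairs of distinct vertices outside $R$ lie in $U$ with the same probability, which is at most $m^2/n^2$. The sum of $M$ over those pairs that belong to $X_Q\times Z_P$ is at most $n^2\Phi_\nu(D)$, since the diagonal entries are positive. Therefore
\[
\mathbb Ef\leq m^2\Phi_\nu(D)+(4q+1)m.
\]
Replacing one vertex changes $f$ by at most $4m$. By (\ref{e:az}), the probability that $f>\mathbb Ef+m^{9/5}$ is at most $2\exp(-m^{3/5}/32)\leq m^{-2q-1}$. A union bound and (\ref{e:finger}) complete the proof.
\end{proof}

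\section{The proof of Theorem \ref{t:main}}
Choose constants
\[
1/n_0\ll\beta\ll1/L\ll\eta\ll\nu\ll\rho\ll1,
\]
and write $\Phi=\Phi_\nu$. Let $D$ and $n_1,\ldots,n_t$ be as in the theorem.

\begin{claim}\label{c:nonext}
If $\Phi(D)<\nu/4-\nu^2$, then $D$ has the required cycle-factor.
\end{claim}
\begin{proof}
Find the cycles of length less than $L$ one at a time by Theorem \ref{t:short}. They cover at most $L\beta n$ vertices. The remaining oriented graph $D'$ satisfies
\[
\delta^0(D')\geq(3/8-\eta/2)|D'|\quad\text{and}\quad\Phi(D')\leq\nu/4-3\nu^2/4.
\]

Any list of at least two lengths with sum $m$ can be split into two nonempty lists, each of which is a single term or has sum at most $2m/3$. Indeed, if some term is at least $m/3$, separate it from the others. Otherwise collect terms until their sum first reaches $m/3$.

Split the list of remaining lengths in this way, and partition $V(D')$ uniformly at random into two sets of the corresponding sizes. Both sizes are at least $L$, so with positive probability both sets satisfy the conclusions of Lemmas \ref{l:deg} and \ref{l:sample}. Fix such a partition and repeat inside each part, until every part corresponds to one cycle.

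Along a chain of nested parts, the size shrinks by a factor of at most $2/3$ at each step except possibly the last. So the total loss in the relative semi-degree, and the total increase in $\Phi$, are each at most
\[
L^{-1/6}\Bigl(1+\sum_{j\geq0}(2/3)^{j/6}\Bigr)<17L^{-1/6}\leq\min\{\eta/2,\nu^2/4\}.
\]
By Lemma \ref{l:leaf}, every final part is Hamiltonian.
\end{proof}

From now on assume $\Phi(D)\geq\nu/4-\nu^2$, and let $(X,Z)$ attain the maximum. Then $|X||Z|\geq(1/4-\nu)n^2$ and $e(X,Z)\leq\nu n^2$. In particular, $|X|,|Z|\geq n/5$ and $|X|+|Z|\geq(1-4\nu)n$. So the conclusions of Lemma \ref{l:struct} hold with $\xi=\rho^2/8$.

\subsection{Properties of the partition}
Define the \emph{charge} of an arc $uv$ to be
\[
\mathbf 1_X(u)+\mathbf 1_Z(v)-1\in\{-1,0,1\},
\]
and call the arc \emph{neutral} if its charge is zero. Arcs from $V_i$ to $V_{i+1}$ are neutral, and so are the four kinds of arcs in Lemma \ref{l:struct}(ii). The charge of a path is the sum of the charges of its arcs.

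\begin{claim}\label{c:part}
We can modify $(X,Z)$ outside a set $T$ with $|V\setminus T|\leq4\rho n$ so that the following hold for the new pair, its classes $V_i$, its excess $d$ and the sets $T_i=T\cap V_i$.

\noindent$(i)$ Every vertex of $T_i$ sends arcs to all but at most $\rho n$ vertices of $T_{i+1}$, and receives arcs from all but at most $\rho n$ vertices of $T_{i-1}$.

\noindent$(ii)$ There are at most $7\rho n$ disjoint paths, each with at most four vertices and with both ends in $T$, which together cover $V\setminus T$ and have total charge $d$.
\end{claim}
\begin{proof}
Call $v\in V_i$ \emph{typical} if it has at most $\rho n$ non-out-neighbours in $V_{i+1}$ and at most $\rho n$ non-in-neighbours in $V_{i-1}$. By Lemma \ref{l:struct}(i), at most $\rho n$ vertices are not typical. For each of these, redefine its membership in $X$ so that at least half of its arcs to typical vertices are neutral. Likewise, redefine its membership in $Z$ so that at least half of its arcs from typical vertices are neutral. Now every vertex has at least $n/8$ neutral arcs to typical vertices and at least $n/8$ from them, and $|d|\leq3\rho n$.

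While $d\neq0$, call an arc \emph{special} if its charge has the sign of $d$, and perform the following operation if possible. If some vertex is the tail of at least $n/200$ special arcs, switch its membership in $X$. Otherwise, if some vertex is the head of at least $n/200$ special arcs, switch its membership in $Z$. An operation makes these arcs neutral and reduces $|d|$ by one. Hence the process stops after at most $3\rho n$ operations.

Let $T$ be the set of typical vertices that were never switched. Then $|V\setminus T|\leq4\rho n$ and (i) holds. The charge of an arc $vw$ with $w\in T$ changes only when the membership of $v$ in $X$ changes. Considering the last such change, if there is one, we see that every vertex has at least $n/200-4\rho n\geq n/300$ neutral arcs to $T$. The same holds for arcs from $T$.

Suppose that $d\neq0$ when the process stops. Apply Lemma \ref{l:exact} to $(X,Z)$ if $d>0$, and to $(\overline X,\overline Z)$ if $d<0$. The latter pair has the same classes in a different order, and has excess $-d$. In both cases there are at least $|d|n/40$ special arcs. Each vertex is incident with fewer than $n/100$ of them, so a maximal matching of special arcs has at least $|d|$ arcs. Let $\mathcal M$ consist of exactly $|d|$ of these. If $d=0$, let $\mathcal M$ be empty.

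Extend each arc of $\mathcal M$, and each vertex outside $T\cup V(\mathcal M)$, at both ends by a neutral arc to or from a new vertex of $T$. This can be done greedily, because at most $28\rho n<n/300$ vertices are used. The resulting paths satisfy (ii).
\end{proof}

We call the paths in Claim \ref{c:part}(ii) \emph{seeds}. Note that all classes have size $n/4+O(\rho n)$. Here and below, the implied constants are absolute.

\subsection{Completion of Theorem \ref{t:main}}
We build the required cycle-factor from \emph{blocks}. These are words over $\{1,2,3,4\}$ in which one subword may be underlined. There are three kinds.
\begin{itemize}
\item The \emph{plain block} is $1234$.
\item For a seed whose vertices lie, in order, in $V_{p_1},\ldots,V_{p_j}$, the \emph{seed block} is
\[
1\cdots(p_1-1)\ \underline{p_1\cdots p_j}\ (p_j+1)\cdots4\ 1234.
\]
The run before the underlined word is empty if $p_1=1$, and the run up to $4$ after it is empty if $p_j=4$.
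\item The \emph{correcting blocks} are $\underline{13}4$, $1\underline{22}34$, $12\underline{31}234$ and $123\underline{44}1234$.
\end{itemize}
Every block has length at most $14$, starts with $1$, and ends with a $4$ that is not underlined. Two consecutive letters that are not both underlined have the form $i,i+1$ modulo $4$.

Write $\#i$ for the number of letters $i$ in a block. Read the block cyclically, and give each consecutive pair $i,j$ the charge of an arc from $V_i$ to $V_j$. The charges sum to $\#1-\#3$. Hence $\#1-\#3$ equals the charge of the seed in a seed block, and equals zero in every other block. For the four correcting blocks, the pairs $(\#2-\#1,\#4-\#1)$ are, in order,
\begin{equation}\label{e:corr}
(-1,0),\quad(1,0),\quad(0,-1),\quad(0,1).
\end{equation}

\begin{claim}\label{c:blocks}
There are $t$ cyclic words of lengths $n_1,\ldots,n_t$, each a concatenation of blocks, in which the letter $i$ occurs $|V_i|$ times in total for every $i$. They use each seed block once, $O(\rho n)$ correcting blocks and at least $n/5$ plain blocks.
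\end{claim}
\begin{proof}
Reserve for the $j$th word no block, one block $1\underline{22}34$, two blocks $\underline{13}4$, or one block $\underline{13}4$, according as $n_j\equiv0,1,2$ or $3\pmod4$. Since $n_j\geq3$, the room left in each word is a nonnegative multiple of $4$.

Let $r_i$ be $|V_i|$ minus the number of letters $i$ in the reserved blocks and the seed blocks. The seeds have total charge $d=|V_1|-|V_3|$, so $r_1=r_3$. Also $r_i=n/4+O(\rho n)$, because $t\leq\rho n$. By (\ref{e:corr}), taking $|r_2-r_1|+|r_4-r_1|$ further correcting blocks makes the four remainders equal to a common value $r\geq n/5$. Adding $r$ plain blocks gives exactly $|V_i|$ letters $i$ for each $i$.

It remains to distribute the unreserved blocks among the words. The non-plain ones have total length divisible by $4$. Any four integers have a nonempty subfamily with sum divisible by $4$. We can therefore divide these blocks into groups of at most four, each group having total length divisible by $4$ and at most $56$. Place the groups one at a time. The total room is always at least $4r>56t$, so some word can take the next group. Finally, fill the remaining room with the plain blocks.
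\end{proof}

Regard these words as a union $H$ of disjoint cycles whose vertices have \emph{types} $1,2,3,4$. Call a vertex of $H$ \emph{free} if its letter is not underlined. Map the underlined path of each seed block onto its seed. Map the underlined pairs of the correcting blocks to disjoint arcs of $D[T]$ that join the appropriate classes and avoid the seeds. This can be done greedily by Lemma \ref{l:struct}(ii), since only $O(\rho n)$ vertices are excluded at any time.

All unused vertices of $D$ now lie in $T$. Extend the map to a bijection $\varphi:V(H)\to V$ that sends vertices of type $i$ into $V_i$. Choose the extension so that as few arcs of $H$ as possible are mapped to non-arcs.

Suppose that some arc of $H$ is mapped to a non-arc. It is not inside an underlined path, so it has a free end $y$, of type $i$ say. For each free vertex $z$ of type $i$, its predecessor $z^-$ and successor $z^+$ have types $i-1$ and $i+1$. Moreover, $\varphi$ maps $z^-,z,z^+$ into $T$. By Claim \ref{c:part}(i), for all but at most $4\rho n$ such $z$, both
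\[
\varphi(y^-)\varphi(z)\varphi(y^+)\quad\text{and}\quad\varphi(z^-)\varphi(y)\varphi(z^+)
\]
are paths in $D$. There are at least $n/5$ free vertices of type $i$, so some $z\neq y$ has this property. Exchanging $\varphi(y)$ and $\varphi(z)$ repairs all arcs at $y$ and $z$ and changes no other arc. This contradicts the choice of $\varphi$. Hence $\varphi$ embeds $H$ in $D$, and Theorem \ref{t:main} follows. \hfill$\Box$

\section{The proof of Theorem \ref{t:all}}
We first find a fractional tiling by closed walks, using a flow argument. Regularity and absorption then turn it into a $k$-cycle-factor.

\subsection{A fractional tiling}
In this subsection $D$ is an oriented graph on $n$ vertices with $\delta^0(D)\geq15n/32$. We write $\|X\|=|X|/n$ and
\[
g(x)=\max\{x/2+7/16,\ 2x-1/8\}.
\]
Note that $g(x)\geq5x/3$ for $x\geq0$. Every independent set $I$ satisfies $\|I\|\leq1/16$.

\begin{lemma}\label{l:nbr}
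Let $X,Y$ be nonempty vertex sets, and put $x=\|X\|$, $y=\|Y\|$ and $\sigma=x+y$.

\noindent$(i)$ If $e(X,Y)=0$, then
\[
\max\{x/2+y,\ x+y/2\}\leq17/32+\|X\cap Y\|/2\leq9/16.
\]
Consequently, every nonempty $X$ satisfies $\|N^\pm(X)\|\geq\min\{1,g(x)\}$.

\noindent$(ii)$ If $X\cap Y=\emptyset$ and $z=\|N^+(X)\cap N^-(Y)\|$, then
\[
z\geq\max\{\sigma/2-1/16,\ 2\sigma-9/8\}\quad\text{or}\quad3z\geq\sigma+2\min\{x,y\}-1/4.
\]
\end{lemma}
\begin{proof}
(i) Some vertex of $X$ has at most $|X\setminus Y|/2$ out-neighbours in $X\setminus Y$. It has none in $Y$, so $15/32\leq1-y-\|X\setminus Y\|/2$. Together with the symmetric inequality and the independence of $X\cap Y$, this gives the displayed bounds. For the consequence, take $Y=\overline{N^+(X)}$ if this set is nonempty, and argue symmetrically for $N^-(X)$.

(ii) Partition the complement of $N^+(X)\cap N^-(Y)$ into $W_1,W_2$ with $e(X,W_1)=e(W_2,Y)=0$. Put $P=X\cap W_2$ and $Q=Y\cap W_1$, and let $w_1,w_2,p,q$ be the relative sizes of these four sets. The set $P$ is disjoint from $W_1\cup Y$ and sends no arc to it. The set $Q$ is disjoint from $W_2\cup X$ and receives no arc from it. By (i),
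\begin{align}
p/2+w_1+y-q&\leq17/32\quad\text{if }P\neq\emptyset,\label{e:P}\\
q/2+w_2+x-p&\leq17/32\quad\text{if }Q\neq\emptyset.\label{e:Q}
\end{align}
If both sets are nonempty, adding gives $z\geq\sigma-(p+q)/2-1/16$. The first alternative follows, since $p+q\leq\min\{\sigma,1-z\}$.

The sets $X\cap W_1$ and $Y\cap W_2$ are independent. So if $P=Q=\emptyset$, then $z\geq\sigma-1/8$, which also implies the first alternative.

By symmetry, it remains to treat $P=\emptyset\neq Q$. Adding $x/2+w_1\leq9/16$ to (\ref{e:Q}) gives $2z\geq3x+q-3/16$. As $q\geq y-z-1/16$, we obtain $3z\geq3x+y-1/4$.
\end{proof}

\begin{lemma}\label{l:frac}
For every $k\geq4$, the closed walks of length $k$ in $D$ can be given nonnegative weights so that each vertex is covered with total weight one, counting multiplicity.
\end{lemma}
\begin{proof}
Replacing every vertex by $32$ independent copies, we may assume $32\mid n$. By Farkas' lemma, it suffices to show the following. For every $w:V\to\mathbb R$ with mean $\bar w$, some closed walk of length $k$ has total $w$-weight at most $k\bar w$. Subtracting a constant, we may assume that $w\geq0$ and $w(v)=0$ for some vertex $v$.

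Choose $A\subseteq N^+(v)$ and $B\subseteq N^-(v)$ of size $15n/32$. These sets are disjoint. Form a network with layers $1,\ldots,k-1$, where the first layer is a copy of $A$, the last is a copy of $B$, and the others are copies of $V$. Consecutive layers are joined according to the arcs of $D$. Give every vertex in layer $i$ capacity $c_i/n$, where
\begin{itemize}
\item $c_1=c_{k-1}=32/15$;
\item $c_2=28/15$ if $k=4$;
\item $c_2=c_{k-2}=43/30$, and $c_i=1$ for $3\leq i\leq k-3$, if $k\geq5$.
\end{itemize}
The copies of any one vertex have total capacity at most $k/n$. A flow of value one from the first layer to the last therefore gives a random $A$--$B$ walk on $k-1$ vertices with expected weight at most $k\bar w$. Adding $v$ closes the walk at no cost.

By the max-flow min-cut theorem, it remains to show that every vertex cut has capacity at least one. Let $Z_i$ be the part of a cut in layer $i$. Put $X=A\setminus Z_1$ and $Y=B\setminus Z_{k-1}$, with relative sizes $x,y\leq15/32$ and $\sigma=x+y$. The first and last layers contribute $1-32x/15$ and $1-32y/15$. So we may assume that $X$ and $Y$ are nonempty.

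\medskip
\noindent\textbf{Case 1.} $k=4$.

Here $Z_2$ contains $N^+(X)\cap N^-(Y)$. In the notation of Lemma \ref{l:nbr}(ii), it suffices to show $28z\geq32\sigma-15$. In the first alternative,
\[
28z\geq16(\sigma/2-1/16)+12(2\sigma-9/8)>32\sigma-15.
\]
In the second alternative, with $x\leq y$ say,
\[
28z-(32\sigma-15)\geq\frac{38}{3}-4x-\frac{68}{3}y\geq\frac{38}{3}-\frac{25}{2}>0.
\]

\noindent\textbf{Case 2.} $k\geq5$.

Put $c=43/30$, $X'=N^+(X)\setminus Z_2$ and $Y'=N^-(Y)\setminus Z_{k-2}$. Let $K_1$ and $K_2$ be the capacities of the cut in the first two and the last two layers. The function $1-32x/15+cg(x)$ has minimum $263/240$, attained at $x=3/8$. By Lemma \ref{l:nbr}(i),
\begin{equation}\label{e:K}
K_1\geq263/240-c\|X'\|,\qquad K_2\geq263/240-c\|Y'\|.
\end{equation}
So we may assume that $X'$ and $Y'$ are nonempty.

If $k=5$, then $e(X',Y')=0$, and Lemma \ref{l:nbr}(i) gives $\|X'\|+\|Y'\|\leq3/4$. Hence $K_1+K_2\geq263/120-43/40>1$.

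Let $k\geq6$. Since $\|N^+(X')\|\geq\min\{1,c\|X'\|\}$ and $K_1\geq0$, inequality (\ref{e:K}) gives $K_1+\|N^+(X')\|\geq1$. Similarly, $K_2+\|N^-(Y')\|\geq1$. Every set $S$ satisfies $\|N^+(S)\|\geq\|S\|$. So the vertices of layer $k-3$ that are reachable from $X'$ while avoiding the cut have relative size at least $\|N^+(X')\|-\sum_{i=3}^{k-3}\|Z_i\|$. None of them lies in $N^-(Y')$. Therefore
\[
\sum_{i=3}^{k-3}\|Z_i\|\geq\|N^+(X')\|+\|N^-(Y')\|-1,
\]
and again the cut has capacity at least one.
\end{proof}

\subsection{Completion of Theorem \ref{t:all}}
Call a set $S$ of $2k-1$ vertices \emph{linking} for distinct $u,v\notin S$ if both $S\cup\{u\}$ and $S\cup\{v\}$ induce oriented graphs with a $k$-cycle-factor. We use two standard results. The first is applied to the hypergraph of $k$-cycles, as in \cite{LM}.

\begin{lemma}[Lo and Markstr\"om {\cite[Lemma 1.1]{LoM}}]\label{l:abs}
Let $1/n\ll\alpha\ll\eta\ll\zeta\ll1/k$. Suppose that every two vertices of an oriented graph $D$ on $n$ vertices have at least $\zeta n^{2k-1}$ linking sets. Then there is a set $U$ with $|U|\leq\eta n$ and $k\mid|U|$ such that $D[U\cup W]$ has a $k$-cycle-factor for every $W\subseteq\overline U$ with $|W|\leq\alpha n$ and $k\mid|W|$.
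\end{lemma}

\begin{lemma}[The regularity lemma for oriented graphs; see \cite{KKO1} or {\cite[Section 4]{KKO}}]\label{l:reg}
Let $1/n\ll1/M\ll\varepsilon\ll d<1$, and let $D$ be an oriented graph on $n$ vertices. There are at most $M$ disjoint clusters of equal size covering all but $\varepsilon n$ vertices, and an oriented graph $R$ on the clusters, with the following properties. We have $\delta^0(R)/|R|\geq\delta^0(D)/n-2d$. For each arc $AB$ of $R$, some of the arcs of $D$ from $A$ to $B$ form an $\varepsilon$-regular pair of density at least $d$.
\end{lemma}

\begin{lemma}\label{l:link}
Let $k\geq4$ and $1/s\ll\gamma,1/k$. In an oriented graph $F$ on $s$ vertices with $\delta^0(F)\geq(15/32+\gamma/2)s$, every two vertices have a linking set.
\end{lemma}
\begin{proof}
Put $\lambda=1/16-\gamma$ and $\theta=5/32+\gamma/4$, so that $s-2\delta^0(F)\leq\lambda s$. For distinct vertices $u,r$, let
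\[
X=N^+(u)\cap N^+(r),\qquad Y=N^-(u)\cap N^-(r).
\]
Call $u$ and $r$ \emph{close} if $|X|+|Y|>\theta s$.

Fix $u$, and let $S$ be the set of out-neighbours of $u$ that are not close to $u$. If $S\neq\emptyset$, choose $r\in S$ with $d^+(r,S)\geq d^-(r,S)$. At least $|S|-d^-(r,S)$ vertices lie outside $N^-(u)\cup N^-(r)$. Hence
\[
\theta s\geq|X|+|Y|\geq d^+(r,S)+|S|-d^-(r,S)-\lambda s\geq|S|-\lambda s.
\]
The same bound holds for in-neighbours. So all but at most $(2\theta+3\lambda)s=(1/2-5\gamma/2)s$ vertices are close to $u$. In particular, for any $u,v$, some third vertex $r$ is close to both.

Next let $u,r$ be close, and let $E$ be a set of at most $2k$ vertices containing $u$ and $r$. We show that $F-E$ has a path on $k-1$ vertices from $X$ to $Y$. Since $Y$ is disjoint from $N^+(u)\cup N^+(r)$, we have $|Y|\leq|X|+\lambda s$, and symmetrically $|X|\leq|Y|+\lambda s$. Thus the relative sizes $x,y$ of $X\setminus E$ and $Y\setminus E$ in $F-E$ satisfy $x+y>5/32$ and $|x-y|\leq1/16$.

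For $k=4$, both alternatives of Lemma \ref{l:nbr}(ii) give $z>0$ in $F-E$, which provides the path. For $k\geq5$, choose $b\in Y\setminus E$. Greedily take a path on $k-4$ vertices in $F-E-b$ that starts in $X$, and let $a$ be its last vertex. Delete this path and $E$, and apply Lemma \ref{l:nbr}(ii) to $\{b\}$ and the remaining vertices of $N^+(a)\setminus\{b\}$, with the latter set in the role of $X$. Here $\sigma>1/4$, so again $z>0$. This extends the path by three vertices, ending at $b$.

Apply this first to $u,r$ and then to $v,r$. We obtain disjoint paths $P,Q$ on $k-1$ vertices each, avoiding $u,v,r$, such that $uP$, $rP$, $rQ$ and $vQ$ all close to $k$-cycles. Then $V(P)\cup V(Q)\cup\{r\}$ is linking for $u$ and $v$.
\end{proof}

Now let $D$ be as in Theorem \ref{t:all}, and choose
\[
1/n\ll1/M\ll\varepsilon\ll d\ll\alpha\ll\eta\ll\zeta\ll1/s\ll\gamma,1/k.
\]
Given two vertices $u,v$, add $s-2$ further vertices uniformly at random. By (\ref{e:az}), the resulting set satisfies the hypothesis of Lemma \ref{l:link} with probability at least $1/2$. It contains any fixed $(2k-1)$-set avoiding $u,v$ with probability at most $(s/n)^{2k-1}$. So $u,v$ have at least $\frac12(n/s)^{2k-1}\geq\zeta n^{2k-1}$ linking sets. Let $U$ be given by Lemma \ref{l:abs}.

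Apply Lemma \ref{l:reg} to $D-U$, and let $m$ be the size of the clusters. As $\delta^0(R)\geq15|R|/32$, Lemma \ref{l:frac} gives weights $y_C$ for the closed walks $C$ of length $k$ in $R$. For each $C$, greedily choose $\lfloor(1-\alpha/2)y_Cm\rfloor$ new disjoint $k$-cycles that visit the clusters in the order given by $C$. At least $\alpha m/2$ vertices of each cluster remain unused throughout. Since $\varepsilon\ll d,\alpha,1/k$, the embedding lemma for regular pairs supplies each new cycle; for repeated visits to a cluster we use disjoint subsets of it.

The set $W$ of uncovered vertices of $D-U$ has size at most $(\varepsilon+\alpha/2)n+kM^k\leq\alpha n$, and its size is divisible by $k$. Hence $D[U\cup W]$ has a $k$-cycle-factor, which completes the proof of Theorem \ref{t:all}. \hfill$\Box$

\end{document}
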